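\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bgot}{\mathfrak{b}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\rgot}{\mathfrak{r}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Rgot}{\mathfrak{R}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Jbb}{\mathbb{J}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dinf}{\Delta_{\mathrm{inf}}}
\newcommand{\Dreg}{\Delta_{\mathrm{reg}}}

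\title{Ressayre's pairs without the Kirwan--Ness stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Paradan's description of the Kirwan polyhedron of a
K\"ahler manifold by Ressayre's pairs. It uses neither the Kirwan--Ness stratification nor the
convexity theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a compact connected Lie group and $G=K_\Cbb$ its complexification. We consider a
holomorphic action of $G$ on a connected, possibly non-compact, complex manifold $(M,\Jbb)$, and we
write $X\cdot m=\frac{d}{dt}\vert_{t=0}\,e^{tX}m$ for $X\in\ggot$. The manifold carries a
$K$-invariant K\"ahler form $\Omega$, with Riemannian metric $\Omega(-,\Jbb-)$, and a {\bf proper}
equivariant map $\Phi:M\to\kgot^*$ such that
\begin{equation}\label{eq:moment}
d\langle\Phi,X\rangle\vert_m=\Omega(X\cdot m,-),\qquad X\in\kgot,\ m\in M.
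\end{equation}
We call these data a \emph{proper K\"ahler Hamiltonian $K$-manifold}.

Fix a maximal torus $T\subset K$ and a set $\Rgot^+$ of positive roots. They determine a closed Weyl
chamber $\tgot^*_{\geq 0}$ with interior $\tgot^*_{>0}$, and a Borel subgroup $B\subset G$ with Lie
algebra $\bgot=\tgot_\Cbb\oplus\ngot$, where $\ngot=\sum_{\alpha\in\Rgot^+}\ggot_\alpha$. The Kirwan
polyhedron is the closed set
$$
\Delta(\Phi)=\Phi(M)\cap\tgot^*_{\geq 0}.
$$
Paradan \cite{P19} described it by inequalities, extending Ressayre's work on projective varieties
\cite{R10}. This note gives an elementary proof of his results.

\medskip

We first recall his definitions. When $\gamma\in\kgot$ acts on a complex vector space $E$ as a
skew-Hermitian operator, $E^{\gamma=\lambda}$ is its eigenspace for the eigenvalue $i\lambda$, and
$E^{\gamma>0}$, $E^{\gamma\leq 0}$ are the corresponding sums of eigenspaces. Let
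$M^\gamma=\{m\in M;\ \gamma\cdot m=0\}$. On a connected component $C$ of $M^\gamma$ the function
$\langle\Phi,\gamma\rangle$ takes a single value, written $\langle\Phi(C),\gamma\rangle$. A vector of
$\tgot$ is \emph{rational} if it is a rational multiple of an element of
$\frac{1}{2\pi}\ker(\exp:\tgot\to T)$. For $\Xcal\subset M$ we put
$\dim_K(\Xcal)=\min_{m\in\Xcal}\dim\kgot_m$, where $\kgot_m$ is the stabilizer subalgebra of $m$.

\begin{defi}
By a \emph{pair} $(\gamma,C)$ we mean a non-zero $\gamma\in\tgot$ together with a connected
component $C$ of $M^\gamma$. It is \emph{regular} if $\gamma$ is rational and
$\dim_K(C)-\dim_K(M)\in\{0,1\}$. It is an {\bf infinitesimal $B$-Ressayre's pair} if the map
$$
\rho_x^\gamma:\ngot^{\gamma>0}\longrightarrow(\T_xM)^{\gamma>0},\qquad X\longmapsto X\cdot x,
$$
is bijective for at least one $x\in C$.
\end{defi}

\begin{theo}[Paradan]\label{th:1}
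Let $M$ be a proper K\"ahler Hamiltonian $K$-manifold and let $\xi\in\tgot^*_{\geq 0}$. Each of the
conditions below implies the other two.
\begin{enumerate}
\item $\xi$ lies in $\Delta(\Phi)$.
\item $\langle\xi,\gamma\rangle\geq\langle\Phi(C),\gamma\rangle$ for all regular infinitesimal
$B$-Ressayre's pairs $(\gamma,C)$.
\item The same inequality holds for those regular infinitesimal $B$-Ressayre's pairs for which
$\Phi(C)$ meets $\tgot^*_{\geq 0}$.
\end{enumerate}
\end{theo}

For linear representations, a statement of this type is due to Vergne and Walter \cite{VW17}.

The second notion is global. To a pair $(\gamma,C)$ are attached
$$
C^-=\Big\{m\in M;\ \lim_{t\to\infty}e^{-it\gamma}m\in C\Big\},\qquad
P_\gamma=\Big\{g\in G;\ \lim_{t\to\infty}e^{-it\gamma}g\,e^{it\gamma}\ \text{exists}\Big\}.
$$
The set $C^-$ is a $P_\gamma$-stable complex submanifold (Lemma \ref{lem:BB}), so there is a
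holomorphic map
$$
\q_\gamma:B\times_{B\cap P_\gamma}C^-\longrightarrow M,\qquad [b,y]\longmapsto by.
$$

\begin{defi}
A pair $(\gamma,C)$ is a {\bf $B$-Ressayre's pair} if
\begin{itemize}
\item the image of $\q_\gamma$ contains a dense open subset of $M$, and
\item $\q_\gamma$ maps $B\times_{B\cap P_\gamma}U$ diffeomorphically onto $BU$, for some dense open
subset $U\subset C^-$ which is stable under $B\cap P_\gamma$ and meets $C$.
\end{itemize}
\end{defi}

\begin{theo}[Paradan]\label{th:2}
Theorem \ref{th:1} remains true when ``infinitesimal $B$-Ressayre's pairs'' is replaced by
``$B$-Ressayre's pairs'' in \emph{(2)} and \emph{(3)}.
\end{theo}

The third theorem announced in \cite{P19} comes out of the same argument. The proof given in \S 4.5
of that preprint assumes in addition that $GC^-$ is dense in $M$; we do not need this.

\begin{theo}\label{th:3}
On a proper K\"ahler Hamiltonian $K$-manifold, every infinitesimal $B$-Ressayre's pair $(\gamma,C)$
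for which $\Phi(C)$ meets $\tgot^*_{>0}$ is a $B$-Ressayre's pair.
\end{theo}

In \cite{P19}, Theorems \ref{th:1} and \ref{th:2} are derived from the Kirwan--Ness stratification
\cite{K84a,N84,HSS08}, which is also the main tool of the later versions with an involution
\cite{P20,P25}. The argument further calls on the convergence of the gradient flow of $\|\Phi\|^2$
\cite{L05}, the convexity theorem and the connectedness of the fibers of $\Phi$ \cite{K84b,LMTW},
the local convexity theorem \cite{S98}, and the principal cross-section theorem \cite{LMTW}. None of
these is used here. Two observations take their place.

\begin{itemize}
\item To show that an invariant open set is dense, we minimize $\|\Phi\|$ on the \emph{boundary of
its closure}. Near the minimum this boundary lies in a complex submanifold, and a complex
submanifold of positive codimension cannot separate a ball (\S\ref{sec:dense}).
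\item To obtain a regular pair, we join a point outside $\Delta(\Phi)$ to a \emph{generic} point of
$\Delta(\Phi)$. Over the point where the segment leaves $\Delta(\Phi)$, the stabilizers are
automatically small (\S\ref{sec:regular}).
\end{itemize}
The convexity of $\Delta(\Phi)$ is proved along the way, and its local polyhedrality plays no role.

\subsection*{Acknowledgements}
The product with a flag manifold, and the choice of $\gamma$ by projecting a regular point onto
$\Delta(\Phi)$, are borrowed from \cite[\S 3.3]{P19}. Our vector $-\delta$ in \S\ref{sec:regular}
serves the same purpose as the vector $\gamma_\tau$ of that paper. The conclusions of Propositions
\ref{prop:dense} and \ref{prop:cover} are known consequences of the stratification
\cite{K84a,HSS08}; for density of semi-stable points see also \cite{HH96}. Lemma \ref{lem:escape} is
the usual argument near a saddle point of a flow. The second-order expansion in Lemma
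\ref{lem:local} and the computation of a fiber in Proposition \ref{prop:cover} go back to Kirwan
\cite{K84a}; compare \cite[\S 2]{HSS08} and \cite{VW17}. What is new, to our knowledge, is the use of
the two observations above and the proof that results from them.

\subsection*{Notations}
An invariant inner product identifies $\kgot^*$ with $\kgot$, and $\tgot^*$ with $\tgot$. The
centralizers of $\gamma$ are written $K^\gamma$ and $G^\gamma$, and $\tgot_m=\tgot\cap\kgot_m$. We
use three textbook facts about Lie groups.
\begin{itemize}
\item[(F1)] For $\gamma\in\kgot$, the group $P_\gamma$ is parabolic with Lie algebra
$\ggot^{\gamma\leq 0}$. We have $G=KP_\gamma$, and the limit in the definition of $P_\gamma$ lies in
the connected group $G^\gamma\subset P_\gamma$.
\item[(F2)] Let $o$ be the base point of $G/B=K/T$. For $a\in\tgot^*_{>0}$, the manifold $G/B$ has an
invariant K\"ahler form with moment map $ko\mapsto -ka$. For $\gamma\in\tgot$, the component of
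$(G/B)^\gamma$ through $o$ is $G^\gamma o$, and $(G^\gamma o)^-=P_\gamma o$ (Bruhat decomposition).
\item[(F3)] $\|k\zeta-a\|\geq\|\zeta-a\|$ for $k\in K$ and $\zeta,a\in\tgot^*_{\geq 0}$.
\end{itemize}

\section{Local study}

In this section and the next, $M$ is any proper K\"ahler Hamiltonian $K$-manifold.

\subsection{Linear charts}\label{sec:chart}

Let $\gamma\in\kgot$ and $h=\langle\Phi,\gamma\rangle$. By (\ref{eq:moment}) the gradient of $h$ at
$m$ is $\Jbb(\gamma\cdot m)$, so $e^{-it\gamma}$ is the negative gradient flow of $h$. We refer to it
as \emph{the flow}.

Let $z\in M^\gamma$ and $E=\T_zM$. The spaces $E^{\gamma=\lambda}$ are mutually orthogonal. On
$E^{\gamma=\lambda}$ the linearized flow is multiplication by $e^{t\lambda}$, and the Hessian of $h$
is $-\lambda\|\cdot\|^2$. Averaging holomorphic coordinates at $z$ over the compact torus
$\overline{\exp(\Rbb\gamma)}$, we get an equivariant holomorphic chart
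$$
\varphi:D\longrightarrow M,\qquad \varphi(0)=z,\quad \T_0\varphi=\mathrm{Id},
$$
on a ball $D\subset E$ centered at $0$. Since $\varphi$ is holomorphic, it also carries the
linearized flow to the flow, as long as the trajectory stays in $D$. Hence every point of
$\varphi(D\cap E^{\gamma\leq 0})$ converges under the flow to a point of
$\varphi(D\cap E^{\gamma=0})$, which is a connected subset of $M^\gamma$ containing $z$. By Taylor's
formula there is $\kappa>0$ such that
\begin{equation}\label{eq:hessian}
h(\varphi(v))\leq h(z)-\kappa\|v\|^2\qquad\text{for all small } v\in E^{\gamma>0}.
\end{equation}

\begin{lem}\label{lem:escape}
Let $F\subset M$ be closed and stable under the flow, and let $V\subset E^{\gamma>0}$ be a
$\gamma$-stable complex subspace. Assume that $\varphi(v)\notin F$ for all small non-zero $v\in V$.
Then, for $w\in E^{\gamma\leq 0}$ and $v\in V$ small enough, $\varphi(w+v)\in F$ forces $v=0$.
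\end{lem}

\begin{proof}
Otherwise $\varphi(w_n+v_n)\in F$ with $w_n,v_n\to 0$ and $v_n\neq 0$. Fix a small $\epsilon>0$.
Along the linearized flow the norm of $w_n$ does not increase, while that of $v_n$ increases to
infinity. Stop when the latter equals $\epsilon$; for $n$ large the trajectory has stayed in $D$.
This gives $\varphi(w'_n+v'_n)\in F$ with $w'_n\to 0$, $v'_n\in V$ and $\|v'_n\|=\epsilon$. A limit
point $v$ of $(v'_n)$ satisfies $\|v\|=\epsilon$ and $\varphi(v)\in F$, against the assumption.
\end{proof}

\subsection{The submanifolds $C^-$}

The next lemma is classical. We prove it because the second point is needed in this precise form.

\begin{lem}\label{lem:BB}
Let $C$ be a connected component of $M^\gamma$ and $c=\langle\Phi(C),\gamma\rangle$.
\begin{enumerate}
\item $C^-$ is connected and $P_\gamma$-stable. We have $h\geq c$ on $\overline{C^-}$, and
\begin{equation}\label{eq:weight}
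\|\gamma\|\,\|\Phi\|\geq c\qquad\text{on } GC^-.
\end{equation}
\item If $z\in M^\gamma\cap\overline{C^-}$ and $h(z)=c$, then $z\in C$.
\item $C^-$ is a locally closed complex submanifold, and $\T_zC^-=(\T_zM)^{\gamma\leq 0}$ for
$z\in C$.
\end{enumerate}
\end{lem}

\begin{proof}
Each point of $C^-$ is joined to $C$ by its trajectory, along which $h$ decreases to $c$. So $C^-$ is
connected and $h\geq c$ on its closure. The connected group $G^\gamma$ preserves $C$, so (F1) shows
that $P_\gamma$ preserves $C^-$. Thus $GC^-=KC^-$, and (\ref{eq:weight}) follows from the
Cauchy--Schwarz inequality.

Let $z$ be as in (2). By (\ref{eq:hessian}), Lemma \ref{lem:escape} applies to $F=\overline{C^-}$ and
$V=E^{\gamma>0}$. Near $z$, the set $C^-$ is therefore contained in
$\varphi(D\cap E^{\gamma\leq 0})$, all of whose points flow to the component of $M^\gamma$ through
$z$. As $z\in\overline{C^-}$, this component is $C$, and $C^-$ coincides with
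$\varphi(D\cap E^{\gamma\leq 0})$ near $z$. This proves (2), and also (3) in a neighborhood of $C$.
The flow, which preserves $C^-$, brings any point of $C^-$ into that neighborhood.
\end{proof}

\subsection{Minima of $\|\Phi\|$ on invariant sets}

\begin{lem}\label{lem:local}
Let $A\subset M$ be closed and $G$-invariant. Let $x$ be a point of $A$ where $\|\Phi\|$ reaches its
minimum over $A$, and assume that $\gamma:=\Phi(x)\neq 0$. Then $x$ belongs to a component $C$ of
$M^\gamma$. Moreover $x$ is the center of a holomorphic coordinate ball $\Wcal$ in which a complex
linear subspace cuts out a set $S$ with
$$
A\cap\Wcal\subset S\subset GC^-\qquad\text{and}\qquad \T_xS=\ggot\cdot x+\T_xC^-.
$$
\end{lem}

\begin{proof}
The curve $e^{it\gamma}x$ stays in $A$, and the derivative of $\frac12\|\Phi\|^2$ along it at $t=0$
is $\|\gamma\cdot x\|^2$. Hence $x\in M^\gamma$, and we may use the chart of \S\ref{sec:chart} at
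$z=x$.

The complex subspace $\ggot\cdot x\subset E$ is $\gamma$-stable, hence so is
$V=E^{\gamma>0}\cap(\ggot\cdot x)^\perp$, and
$$
E=(\ggot\cdot x)^{\gamma>0}\oplus E^{\gamma\leq 0}\oplus V.
$$
By (\ref{eq:moment}) the differential of $\Phi$ at $x$ vanishes on $V$. So
$\Phi(\varphi(v))-\gamma=O(\|v\|^2)$ for $v\in V$, and (\ref{eq:hessian}) gives
\begin{align*}
\|\Phi(\varphi(v))\|^2&=\|\gamma\|^2+2\big(h(\varphi(v))-h(x)\big)+\|\Phi(\varphi(v))-\gamma\|^2\\
&\leq\|\gamma\|^2-2\kappa\|v\|^2+O(\|v\|^4).
\end{align*}
By minimality of $x$, we get $\varphi(v)\notin A$ for small non-zero $v\in V$. Thus Lemma
\ref{lem:escape} applies to $F=A$.

Choose a complex subspace $\qgot\subset\ggot$ which $X\mapsto X\cdot x$ maps bijectively onto
$(\ggot\cdot x)^{\gamma>0}$. Then
$$
(X,w,v)\in\qgot\times E^{\gamma\leq 0}\times V\longmapsto e^X\varphi(w+v)
$$
restricts to a biholomorphism from a small ball onto a neighborhood $\Wcal$ of $x$. Let
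$S\subset\Wcal$ be given by $v=0$. It is contained in $GC^-$ and has the stated tangent space. If
$e^X\varphi(w+v)\in A$, then $\varphi(w+v)\in A$, and so $v=0$.
\end{proof}

\section{The sublevel sets of $\|\Phi\|$}

For $r>\min_M\|\Phi\|$ we consider the non-empty invariant open set
$$
M_r:=G\cdot\{m\in M;\ \|\Phi(m)\|<r\}.
$$

\subsection{Density}\label{sec:dense}

\begin{prop}\label{prop:dense}
$M_r$ is connected and dense in $M$.
\end{prop}

\begin{proof}
It suffices to show that each connected component $O$ of $M_r$ is dense. Suppose that
$\overline{O}\neq M$, and let $A$ be the boundary of $\overline{O}$. It is closed, it is
$G$-invariant because $G$ is connected, and it is non-empty because $M$ is connected. It misses
$M_r$, since $\overline{O}\cap M_r=O$ is interior to $\overline{O}$.

As $\Phi$ is proper, $\|\Phi\|$ reaches its minimum over $A$ at some point $x$, and $\gamma=\Phi(x)$
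satisfies $\|\gamma\|\geq r>0$. Let $C$, $\Wcal$, $S$ be given by Lemma \ref{lem:local}. Since
$x\in A$, the ball $\Wcal$ meets both open sets $O$ and $M\setminus\overline{O}$.

If $S\neq\Wcal$, then $S$ has real codimension at least two, so $\Wcal\setminus S$ is connected and
dense in $\Wcal$. It then meets $O$ and $M\setminus\overline{O}$, hence it meets $A$. This
contradicts $A\cap\Wcal\subset S$.

If $S=\Wcal$, then $GC^-$ meets $O$. But $\|\Phi\|\geq\|\gamma\|\geq r$ on the invariant set $GC^-$,
by (\ref{eq:weight}) with $c=\|\gamma\|^2$. So $GC^-$ misses $M_r$, which is again a contradiction.
\end{proof}

\subsection{The case of a non-zero minimum}

\begin{prop}\label{prop:cover}
Assume that $\|\Phi\|$ reaches its minimum over $M$ at $x$, and that $\gamma:=\Phi(x)\neq 0$. Then
$x$ belongs to a component $C$ of $M^\gamma$, and for some $r>\|\gamma\|$ the map
$$
\pi:G\times_{P_\gamma}C^-\longrightarrow M,\qquad [g,y]\longmapsto gy,
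$$
restricts to a biholomorphism $\pi^{-1}(M_r)\to M_r$.
\end{prop}

\begin{proof}
We have $x\in M^\gamma$ by Lemma \ref{lem:local}. Let $R$ be the set of $y\in C^-$ with
$\ggot\cdot y+\T_yC^-=\T_yM$, that is, such that $\pi$ is a submersion at $[e,y]$. It is open in
$C^-$, hence in $\overline{C^-}$. We claim that
\begin{equation}\label{eq:claim}
z\in\overline{C^-}\ \text{ and }\ \|\Phi(z)\|\leq\|\gamma\|\quad\Longrightarrow\quad
\Phi(z)=\gamma\ \text{ and }\ z\in R.
\end{equation}
Indeed $\langle\Phi(z),\gamma\rangle\geq\|\gamma\|^2$ by Lemma \ref{lem:BB}(1), which forces
$\Phi(z)=\gamma$. So $z$ is another minimum of $\|\Phi\|$. Lemma \ref{lem:local} with $A=M$ gives
$z\in M^\gamma$ and $S=\Wcal$. Then $z\in C$ by Lemma \ref{lem:BB}(2), and the formula for $\T_zS$
shows that $z\in R$.

By (\ref{eq:claim}) and the properness of $\Phi$, there is $r>\|\gamma\|$ such that $\|\Phi\|>r$ on
the closed set $\overline{C^-}\setminus R$. Then $Q=\overline{C^-}\cap\{\|\Phi\|\leq r\}$ is a
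compact subset of $R$. Every point of $G\times_{P_\gamma}C^-$ can be written $[k,y]$ with $k\in K$,
so $\pi^{-1}\{\|\Phi\|\leq r\}$ is the image of $K\times Q$. Hence $\pi$ is a proper submersion over
$\{\|\Phi\|<r\}$. By equivariance it is a proper submersion over $M_r$.

If $\pi[k,y]=x$ with $k\in K$, then $\Phi(y)=k^{-1}\gamma$, which equals $\gamma$ by
(\ref{eq:claim}). So $k\in K^\gamma\subset P_\gamma$ and $[k,y]=[e,x]$: the fiber over $x$ is one
point. The connected manifold $G\times_{P_\gamma}C^-$ therefore has the dimension of $M$, and $\pi$
is a finite covering over $M_r$. Since $M_r$ is connected, this covering has degree one.
\end{proof}

\section{Proofs of the theorems}

Write $\Delta=\Delta(\Phi)$. We introduce two sets of points $\xi\in\tgot^*_{\geq 0}$, both defined
by inequalities $\langle\xi,\gamma\rangle\geq\langle\Phi(C),\gamma\rangle$:
\begin{itemize}
\item for $\Dinf$, we use all infinitesimal $B$-Ressayre's pairs;
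\item for $\Dreg$, we use only the regular $B$-Ressayre's pairs with
$\Phi(C)\cap\tgot^*_{\geq 0}\neq\emptyset$.
\end{itemize}
For $x\in C$, the tangent map of $\q_\gamma$ at $[e,x]$ is the direct sum of $\rho_x^\gamma$ and the
identity of $\T_xC^-=(\T_xM)^{\gamma\leq 0}$. So it is bijective exactly when $\rho^\gamma_x$ is, and
every $B$-Ressayre's pair is an infinitesimal one. Consequently, conditions (2) and (3) of Theorems
\ref{th:1} and \ref{th:2} all define sets lying between $\Dinf$ and $\Dreg$. Both theorems follow
from the inclusions
$$
\Delta\subset\Dinf\qquad\text{and}\qquad\Dreg\subset\Delta,
$$
which we prove in \S\ref{sec:necessary} and \S\ref{sec:regular}. Theorem \ref{th:3} is proved in
\S\ref{sec:construction}.

\subsection{The manifold $M\times G/B$}\label{sec:shift}

Let $a\in\tgot^*_{>0}$. By (F2), $N=M\times G/B$ is a proper K\"ahler Hamiltonian $K$-manifold with
moment map $\Phi_a(m,ko)=\Phi(m)-ka$. By (F3),
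$$
\min_N\|\Phi_a\|=\dist(a,\Delta),
$$
and the minimum is reached at $(x,o)$ whenever $\Phi(x)$ is a point of $\Delta$ nearest to $a$. For
$r>\dist(a,\Delta)$, let $N_r=G\cdot\{\|\Phi_a\|<r\}$ and
$$
\Ocal_r:=\{m\in M;\ (m,o)\in N_r\}.
$$
This set is open and $B$-invariant. It is \emph{dense} by Proposition \ref{prop:dense}, because
$G\times\Ocal_r$ is the preimage of $N_r$ under the open map $(g,m)\mapsto(gm,go)$.

Let $(\gamma,C)$ be a pair on $M$. By (F2), $C_N=C\times G^\gamma o$ is a component of $N^\gamma$,
and
$$
C_N^-=C^-\times P_\gamma o=P_\gamma\cdot(C^-\times\{o\}).
$$
So the points of $G\times_{P_\gamma}C^-_N$ are the classes $[g,(y,o)]$ with $y\in C^-$, where $(g,y)$
is determined up to the action of $B\cap P_\gamma$. The map $\pi:G\times_{P_\gamma}C^-_N\to N$ sends
such a class to $(gy,go)$, which lies in $M\times\{o\}$ exactly when $g\in B$. Therefore
\emph{$\q_\gamma$ is the restriction of $\pi$ over $M\times\{o\}$}.

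\subsection{$\Delta\subset\Dinf$}\label{sec:necessary}

Let $(\gamma,C)$ be an infinitesimal $B$-Ressayre's pair. Let $a\in\tgot^*_{>0}$ and
$r>\dist(a,\Delta)$. The map $\q_\gamma$ is a local diffeomorphism somewhere, so its image $BC^-$ has
an interior point and meets the dense set $\Ocal_r$. Hence the invariant set $GC_N^-$ meets $N_r$,
and so contains a point where $\|\Phi_a\|<r$. Inequality (\ref{eq:weight}) on $N$ gives
$$
\langle\Phi(C),\gamma\rangle-\langle a,\gamma\rangle=\langle\Phi_a(C_N),\gamma\rangle\leq r\|\gamma\|.
$$
Given $\xi\in\Delta$, let $a$ tend to $\xi$ and $r$ tend to $0$. We obtain
$\langle\xi,\gamma\rangle\geq\langle\Phi(C),\gamma\rangle$. \qed

\subsection{Pairs attached to nearest points}\label{sec:construction}

\begin{prop}\label{prop:nearest}
Let $a\in\tgot^*_{>0}\setminus\Delta$, let $\eta$ be a point of $\Delta$ nearest to $a$, and put
$\gamma=\eta-a$. Then each $x\in\Phi^{-1}(\eta)$ belongs to a component $C$ of $M^\gamma$, and
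$(\gamma,C)$ is a $B$-Ressayre's pair.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:cover} to $N$ at the point $(x,o)$, where $\Phi_a=\gamma$. We get
$x\in M^\gamma$, and $\pi$ is biholomorphic over $N_r$ for some $r>\|\gamma\|$. Put
$U=C^-\cap\Ocal_r$. This open subset of $C^-$ is stable under $B\cap P_\gamma$ and contains $x$. By
\S\ref{sec:shift}, $\q_\gamma$ is a biholomorphism from
$\q_\gamma^{-1}(\Ocal_r)=B\times_{B\cap P_\gamma}U$ onto the dense open set $\Ocal_r=BU$.

It remains to see that $U$ is dense in $C^-$. The source of $\q_\gamma$ is connected, so $\q_\gamma$
is a local biholomorphism outside a nowhere dense analytic subset. The preimage of the dense set
$\Ocal_r$ is therefore dense.
\end{proof}

\begin{coro}
$\Delta=\Dinf$. In particular $\Delta$ is convex.
\end{coro}

\begin{proof}
Given $\xi\in\tgot^*_{\geq 0}\setminus\Delta$, choose $a\in\tgot^*_{>0}$ with
$\|\xi-a\|<\dist(a,\Delta)$. The pair of Proposition \ref{prop:nearest} satisfies
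$\langle\xi,\gamma\rangle-\langle\Phi(C),\gamma\rangle=\langle\xi-a,\gamma\rangle-\|\gamma\|^2<0$, so
$\xi\notin\Dinf$.
\end{proof}

We say that $\gamma\in\tgot$ \emph{supports $\Delta$ at} $\eta\in\Delta$ if
$\langle\zeta-\eta,\gamma\rangle\geq 0$ for all $\zeta\in\Delta$.

\begin{coro}\label{coro:support}
Let $\gamma\neq 0$ support $\Delta$ at $\eta$, and assume that $\langle\alpha,\gamma\rangle<0$ for
every positive root $\alpha$ orthogonal to $\eta$. Then each $x\in\Phi^{-1}(\eta)$ belongs to a
component $C$ of $M^\gamma$, and $(\gamma,C)$ is a $B$-Ressayre's pair.
\end{coro}

\begin{proof}
For small $\epsilon>0$ the point $a=\eta-\epsilon\gamma$ lies in $\tgot^*_{>0}$, and $\eta$ is the
point of $\Delta$ nearest to it. Apply Proposition \ref{prop:nearest}, and note that $C^-$ and
$P_\gamma$ do not change when $\gamma$ is multiplied by $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
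Take $x\in C$ with $\eta=\Phi(x)\in\tgot^*_{>0}$. By \S\ref{sec:necessary}, $\gamma$ supports
$\Delta$ at $\eta$. No root is orthogonal to $\eta$, so Corollary \ref{coro:support} applies.
\end{proof}

\subsection{$\Dreg\subset\Delta$}\label{sec:regular}

Let $\Pi$ be the affine span of $\Delta$ and $d$ its dimension. Let $L\subset\tgot$ be the orthogonal
complement of the direction of $\Pi$. Denote by $\Rgot_0^+$ the set of positive roots orthogonal to
all of $\Delta$; it is contained in $L$. Let $\delta\in L$ be the orthogonal projection of some point
of $\tgot^*_{>0}$, so that
$$
\langle\alpha,\delta\rangle>0\qquad\text{for all }\alpha\in\Rgot^+_0.
$$
Finally, let $\Delta^\circ$ be the set of $\eta\in\Delta$ which are orthogonal to no positive root
outside $\Rgot_0^+$. It is open in $\Delta$, and it contains the relative interior of the convex set
$\Delta$. (If $\Delta$ has non-empty interior in $\tgot^*$, then $L=0$, $\delta=0$ and
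$\Delta^\circ=\Delta\cap\tgot^*_{>0}$.)

\begin{lem}\label{lem:stab}
Let $x\in M$ be such that $\eta=\Phi(x)\in\Delta^\circ$.
\begin{enumerate}
\item Every vector that supports $\Delta$ at $\eta$ lies in $\tgot_x$. In particular
$L\subset\tgot_x$.
\item $\dim\kgot_x-\dim_K(M)\leq\dim\tgot_x-\dim L$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma$ supports $\Delta$ at $\eta$, so does $\gamma-n\delta$. For all large $n$ this vector is
zero or satisfies the assumptions of Corollary \ref{coro:support}, hence lies in $\tgot_x$. It
follows that $\gamma\in\tgot_x$.

The Lie algebra of $K^\eta$ is $\tgot\oplus\rgot$, where
$\rgot=\kgot\cap\sum_{\alpha\in\Rgot^+_0}(\ggot_\alpha+\ggot_{-\alpha})$. The intersection of the
$\kgot_y$, for $y\in\Phi^{-1}(\eta)$, is $K^\eta$-stable and contains $\delta$ by (1). So it contains
$[\rgot,\delta]=\rgot$. As $K_x\subset K^\eta$, we get $\kgot_x=\tgot_x\oplus\rgot$.

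This holds at all points of $\Phi^{-1}(\Delta^\circ)$. Thus $\dim\kgot_m\geq\dim L+\dim\rgot$ on the
non-empty open set $K\Phi^{-1}(\Delta^\circ)$. Now $\dim\kgot_m=\dim_K(M)$ on a dense subset of $M$,
because the linear map $X\in\kgot\mapsto X\cdot m$ depends real-analytically on $m$. Hence
$\dim_K(M)\geq\dim L+\dim\rgot$, which gives (2).
\end{proof}

The next proposition completes the proof of Theorems \ref{th:1} and \ref{th:2}.

\begin{prop}
For each $\xi\in\tgot^*_{\geq 0}\setminus\Delta$ there is a regular $B$-Ressayre's pair $(\gamma,C)$
such that $\Phi(C)$ meets $\tgot^*_{\geq 0}$ and
$\langle\xi,\gamma\rangle<\langle\Phi(C),\gamma\rangle$.
\end{prop}

\begin{proof}
For $x\in\Phi^{-1}(\Delta)$, consider the affine subspace $\Pi_x=\Phi(x)+\tgot_x^\perp$ of $\tgot^*$.
Its dimension is $d-(\dim\tgot_x-\dim L)$. There are only countably many subspaces $\Pi_x$. Indeed,
$\tgot_x$ is the Lie algebra of one of the countably many subtori of $T$, the fixed set of this
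subtorus has countably many components, and $\Phi\vert_{\tgot_x}$ is constant on each of them.

We can therefore choose $\xi_0$ in the relative interior of $\Delta$ which avoids all subspaces of
dimension $<d$ in the following countable family: the $\Pi_x$, and the affine spans of the sets
$\Pi_x\cup\{\xi\}$. Let $\eta$ be the last point of the segment from $\xi_0$ to $\xi$ that belongs to
$\Delta$. Since $\xi_0\in\Delta^\circ$, $\xi\in\tgot^*_{\geq 0}$ and $\eta\neq\xi$, we have
$\eta\in\Delta^\circ$. Fix $x\in\Phi^{-1}(\eta)$.

We claim that some $\gamma_0\in\tgot$ supports $\Delta$ at $\eta$ and satisfies
\begin{equation}\label{eq:gamma0}
\tgot_x=L+\Rbb\gamma_0,\qquad\langle\xi-\eta,\gamma_0\rangle<0,\qquad
\langle\alpha,\gamma_0\rangle\leq 0\quad\text{for }\alpha\in\Rgot_0^+.
\end{equation}

\emph{First case: $\xi\notin\Pi$.} Then $\xi_0=\eta\in\Pi_x$, so $\dim\Pi_x\geq d$, and $\tgot_x=L$
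by Lemma \ref{lem:stab}(1). Let $\gamma_0\neq 0$ be the orthogonal projection of $\eta-\xi$ onto $L$.
We have $\langle\xi-\eta,\gamma_0\rangle=-\|\gamma_0\|^2$, and
$\langle\alpha,\gamma_0\rangle=-\langle\alpha,\xi\rangle\leq 0$ for $\alpha\in\Rgot^+_0$.

\emph{Second case: $\xi\in\Pi$.} Then $\eta$ is on the relative boundary of $\Delta$, so some
non-zero $\gamma_0$ orthogonal to $L$ supports $\Delta$ at $\eta$. It is orthogonal to $\Rgot^+_0$.
Since $\xi_0$ is in the relative interior, $\langle\xi_0-\eta,\gamma_0\rangle>0$, and hence
$\langle\xi-\eta,\gamma_0\rangle<0$. The point $\xi_0$ lies on the line through $\eta\in\Pi_x$ and
$\xi$, so the choice of $\xi_0$ gives $\dim\Pi_x\geq d-1$. With Lemma \ref{lem:stab}(1), this yields
$\tgot_x=L\oplus\Rbb\gamma_0$. The claim is proved.

Now consider the vectors $\gamma\in L+\Rbb_{>0}\,\gamma_0$ such that
$$
\langle\xi-\eta,\gamma\rangle<0\qquad\text{and}\qquad
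\langle\alpha,\gamma\rangle<0\quad\text{for all }\alpha\in\Rgot^+_0.
$$
All of them support $\Delta$ at $\eta$. By (\ref{eq:gamma0}) they form an open subset of $\tgot_x$,
which contains $\gamma_0-\epsilon\delta$ for small $\epsilon>0$. Rational vectors are dense in
$\tgot_x$, the Lie algebra of a subtorus, so we can pick a rational $\gamma$ in this set. Let $C$ be
the component of $M^\gamma$ through $x$. By Corollary \ref{coro:support}, $(\gamma,C)$ is a
$B$-Ressayre's pair. It is regular, since Lemma \ref{lem:stab}(2) and (\ref{eq:gamma0}) give
$$
0\leq\dim_K(C)-\dim_K(M)\leq\dim\kgot_x-\dim_K(M)\leq 1.
$$
Finally $\eta\in\Phi(C)\cap\tgot^*_{\geq 0}$, and
$\langle\xi,\gamma\rangle<\langle\eta,\gamma\rangle=\langle\Phi(C),\gamma\rangle$.
\end{proof}

\end{document}
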